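\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cEHZ}{c_{\mathrm{EHZ}}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Viterbo's inequality for subspaces of $L_p$]{Viterbo's
  inequality holds for subspaces of $L_p$ up to a constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The systolic ratio compares the symplectic capacity of a convex body
  with its volume. On general convex bodies its supremum grows
  exponentially with the dimension. We show that on unit balls of
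  subspaces of $L_p$ it is bounded by a constant depending only on
  $p$; for polars of zonoids the constant is $e^{1/4}$. For this we
  evaluate Clarke's dual action functional on a random closed
  curve. As a consequence, Viterbo's inequality holds for every linear
  image of every $\ell_p$-ball in dimension at least $18$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A basic problem of quantitative symplectic geometry is to compare
symplectic capacities with the volume. For a convex body
$K \subseteq \R^{2n}$ with Ekeland-Hofer-Zehnder capacity $\cEHZ(K)$
this comparison is recorded by the \emph{systolic ratio}
\[
  \sys(K) = \frac{\cEHZ(K)^n}{n! \, \vol(K)},
\]
which equals $1$ for the Euclidean ball. Viterbo~\cite{Viterbo}
conjectured that $\sys(K) \leq 1$ for all $K$.

We access the capacity through the dual action principle of
Clarke~\cite{Clarke}, in the form given by Artstein-Avidan,
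Ostrover~\cite[Proposition 2.1]{AO}. Let $J$ be the standard complex
structure on $\R^{2n}$, let $\omega(x,y) = \langle Jx, y \rangle$, and
let $h_K$ be the support function of $K$. Then
\begin{equation}
  \label{eq:Clarke}
  \cEHZ(K) = \inf\bigg\{ \frac{\pi}{2} \int_0^{2\pi} h_K(\dot{z}(t))^2 \, dt
  \; : \; A(z) = 1 \bigg\},
\end{equation}
where $z$ runs through the closed curves in
$W^{1,2}(\R/2\pi\Z, \R^{2n})$, and where
\[
  A(z) = \frac{1}{2} \int_0^{2\pi} \omega(z(t), \dot{z}(t)) \, dt
\]
is the \emph{action} of $z$. The formula passes from smooth to
arbitrary convex bodies by approximation.

\smallskip

Haim-Kislev, Ostrover~\cite{HO-counter} disproved Viterbo's conjecture
and asked whether it is true for centrally symmetric bodies. This
question is open, and by Artstein-Avidan, Karasev,
Ostrover~\cite{AKO} it contains the symmetric Mahler inequality. The
$m$-fold symplectic $2$-product of $K$ has systolic ratio $\sys(K)^m$,
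see~\cite{HO-products}. So the supremum of $\sys$ over all convex
bodies grows exponentially in $n$, and the symmetric question is
equivalent to asking for a bound on $\sys$ which does not depend on $n$.

The known general bounds are exponential. Artstein-Avidan, Milman,
Ostrover~\cite{AMO} proved $\sys(K) \leq C^n$ with a universal
$C$. For symmetric $K$ one gets $\sys(K) \leq 2^n$ by combining the
estimate of Gluskin, Ostrover~\cite{GO} with the recent proof of the
symmetric Mahler inequality~\cite{OpenAI}. Viterbo's inequality itself
is known, for instance, near the ball~\cite{AB} and for symmetric
Lagrangian products~\cite{OpenAI, Lagrangian-products}; see Chaidez,
Tanny~\cite{CT} for bodies in $\R^4$ with larger finite symmetry groups.

In this paper we prove a dimension-free bound for a classical family of
symmetric bodies. For $1 \leq p < \infty$ we call $K$ an
\emph{$L_p$-ball} if it is the unit ball of a norm of the form
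\begin{equation}
  \label{eq:norm}
  \|x\|^p = \int_{S^{2n-1}} |\langle x, u \rangle|^p \, d\mu(u),
\end{equation}
with a finite Borel measure $\mu$. These are the unit balls of the
$2n$-dimensional subspaces of $L_p$, placed in $\R^{2n}$ by an
arbitrary linear isomorphism. The $L_1$-balls are the polars of
centered zonoids, the class for which Reisner~\cite{Reisner} proved
Mahler's conjecture. Every centrally symmetric convex body is a limit
of $L_p$-balls as $p \to \infty$.

\begin{theorem}
  \label{thm:main}
  For every $n$ and every $L_p$-ball $K \subseteq \R^{2n}$ we have
  \[
    \sys(K) \leq C_p, \quad \text{where} \quad
    C_p =
    \begin{cases}
      \exp\big((1 - \frac{p}{2})^2\big) & \text{if $1 \leq p \leq 2$,}\\[0.5ex]
      \exp\big((\frac{1}{2} - \frac{1}{p}) \, 2^p\big) & \text{if $2 \leq p < \infty$.}
    \end{cases}
  \]
  In particular, $\sys(K) \leq e^{1/4} < 1.29$ if $K$ is the polar of a
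  centered zonoid.
\end{theorem}

The Euclidean ball is an $L_p$-ball for every $p$, so the best possible
constant lies between $1$ and $C_p$. We do not prove that it equals $1$,
and the family is not closed under $2$-products, so the power trick
above does not apply. We can, however, remove the constant in two
situations. Say that $K$ has $N$ \emph{generators} if $\mu$ can be
chosen with support on at most $N$ points; that is, $K$ is the unit
ball of a subspace of $\ell_p^N$.

\begin{theorem}
  \label{thm:generators}
  For every $p \in [1,\infty)$ with $p \neq 2$ there is a constant $D_p$
  so that every $L_p$-ball $K \subseteq \R^{2n}$ with $N$ generators
  satisfies $\sys(K) \leq D_p \sqrt{N}/n$. Hence Viterbo's inequality
  holds for $K$ whenever $N \leq n^2/D_p^2$.
\end{theorem}

\begin{theorem}
  \label{thm:lp}
  Let $n \geq 9$ and $1 \leq p \leq \infty$. Every image $K$ of the unit
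  ball of $\ell_p^{2n}$ under an invertible linear map satisfies
  $\sys(K) \leq 1$, with strict inequality if $p \neq 2$.
\end{theorem}

Theorem~\ref{thm:lp} was proved by Oganesyan~\cite{Oganesyan}, for all
$n \geq 2$, in the case where $2 < p < \infty$ and the linear map belongs
to $O(n) \times O(n)$. For general linear maps we leave the values
$2 \leq n \leq 8$ open.

To prove these theorems we shall insert a random curve into
\eqref{eq:Clarke}. For polytopes, Haim-Kislev~\cite{Haim-Kislev} showed
that solving \eqref{eq:Clarke} means finding an optimal ordering of
suitably weighted facet normals. Our curve orders the generators of $K$
by their angle in a random complex line. Its analysis is modeled on the
Gaussian rounding which Rietz~\cite{Rietz} and Nesterov~\cite{Nesterov}
used for Grothendieck's inequality with positive semidefinite
matrices. Our matrix $(\omega(u,w))$ is skew-symmetric, and the role of
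semidefiniteness is taken by the fact that the curve is built from the
same $J$ which defines $\omega$.

\subsection{Notation from Gaussian analysis}

Throughout, $g$ is a standard Gaussian vector in $\R^{2n}$ and
$|\cdot|$ is the Euclidean norm. We write $g = R\theta$, where
$R = |g|$ and the uniformly distributed unit vector $\theta$ are
independent. For a standard normal variable $\xi$ and $r \geq 0$,
\begin{equation}
  \label{eq:moments}
  m_r := \E|\xi|^r = \frac{2^{r/2} \, \Gamma(\frac{r+1}{2})}{\sqrt{\pi}},
  \qquad
  \E R^r = \frac{2^{r/2} \, \Gamma(n + \frac{r}{2})}{\Gamma(n)}.
\end{equation}
The \emph{mean norm} of $K$ is $M_p(K) = (\E\|\theta\|^p)^{1/p}$.

\smallskip

Let $H_0, H_1, \ldots$ be the Hermite polynomials, orthonormal for the
law of $\xi$. We use two standard facts, see Janson~\cite{Janson}:
\begin{enumerate}
\item If $\xi, \eta$ are jointly Gaussian, standard, and have correlation
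  $\rho$, then $\E H_i(\xi) H_j(\eta)$ equals $\rho^j$ for $i = j$ and
  $0$ otherwise (\emph{Mehler's formula}).
\item If $G$ is a polynomial in $g$ of degree at most $4$, then
  $(\E G^4)^{1/4} \leq 9 \, (\E G^2)^{1/2}$ (\emph{hypercontractivity}).
\end{enumerate}
We denote the Hermite coefficients of $|t|^p$ by $\beta_j$. They vanish
for odd $j$, and
\[
  \beta_0 = m_p, \qquad
  \beta_4 = \frac{m_{p+4} - 6m_{p+2} + 3m_p}{\sqrt{24}}
  = \frac{p(p-2)}{\sqrt{24}} \, m_p, \qquad
  \sum_j \beta_j^2 = m_{2p}.
\]

\smallskip

Let $\psi = \Gamma'/\Gamma$, so that
$\psi'(x) = \sum_{k \geq 0} (x+k)^{-2}$. For $x > \frac{1}{2}$ we have the
telescoping sum
$\sum_{k \geq 0} ((x+k)^2 - \frac{1}{4})^{-1} = (x - \frac{1}{2})^{-1}$.
Together with the trapezoidal rule it gives
\begin{equation}
  \label{eq:trigamma}
  \frac{1}{x} + \frac{1}{2x^2} \leq \psi'(x) \leq \frac{1}{x - \frac{1}{2}},
\end{equation}
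and together with the product formula for $\Gamma$ it gives, for
$0 \leq \delta \leq \frac{1}{2}$,
\begin{equation}
  \label{eq:gamma}
  \log \frac{\Gamma(x+\delta)\Gamma(x-\delta)}{\Gamma(x)^2}
  = \sum_{k \geq 0} \log\Big(1 + \frac{\delta^2}{(x+k)^2 - \delta^2}\Big)
  \leq \frac{\delta^2}{x - \frac{1}{2}}.
\end{equation}

\subsection{Outline of the argument; Proof of Theorem~\ref{thm:main}}

The systolic ratio does not change under dilations and linear
symplectic maps. In Section~\ref{sec:curve} we use these maps to make
$K$ \emph{balanced}. This means that $\mu$ is a probability measure and
that the matrix
\[
  Q = \int u u^{\sf T} \, d\mu(u)
\]
commutes with $J$. We then let the vector $g$ turn once around its
complex line and take the gradient of $\frac{1}{p}\|\cdot\|^p$ along
this circle as the velocity of a closed curve. Every term in the
Hermite expansion of the expected action of this curve turns out to be
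nonnegative. Keeping only the first term, we obtain for balanced $K$
\begin{equation}
  \label{eq:capacity-moments}
  \cEHZ(K) \leq \frac{\pi \, \E\|g\|^{2p-2}}{m_p^2 \, \tau},
  \quad \text{where} \quad \tau = \tr(Q^2) \geq \frac{1}{2n}.
\end{equation}

In Section~\ref{sec:moments} we estimate the right hand side and arrive
at
\begin{equation}
  \label{eq:mean-norm}
  \cEHZ(K)^n \leq C_p \, \bigg(\frac{\pi}{M_p(K)^2}\bigg)^n.
\end{equation}
This is a counterpart, for the mean norm, of the mean width inequality
in~\cite{AO}. Unlike the mean width, the mean norm bounds the volume
from below. Indeed, polar coordinates give
$n! \vol(K) = \pi^n \, \E\|\theta\|^{-2n}$, and so
\eqref{eq:mean-norm} becomes
\begin{equation}
  \label{eq:gap}
  \sys(K) \leq \frac{C_p}{\E\,(1+X)^{-2n/p}},
  \quad \text{where} \quad X = \frac{\|\theta\|^p}{M_p(K)^p} - 1.
\end{equation}
Since $\E X = 0$, the denominator is at least $1$ by Jensen's
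inequality. \hfill $\Box$

\smallskip

In Section~\ref{sec:removing} we prove Theorems~\ref{thm:generators}
and~\ref{thm:lp}. The main point there is that the loss in Jensen's
inequality outweighs $C_p$ when $K$ has few generators.

\section{From the generating measure to a closed curve}
\label{sec:curve}

We choose the position of $K$ by minimizing its mean norm. This follows
the method of Giannopoulos, Milman~\cite{GM}, with the symplectic group
in place of the special linear group, as is done for the mean width
in~\cite{AO, AK}.

\begin{lemma}
  \label{lem:balanced}
  Every $L_p$-ball can be made balanced by a linear symplectic map and a
  dilation, without increasing the number of generators. For a balanced
  $L_p$-ball we have $\E\|g\|^p = m_p$ and
  \begin{equation}
    \label{eq:tau}
    \iint \omega(u,w)^2 \, d\mu(u) \, d\mu(w)
    = \iint \langle u,w \rangle^2 \, d\mu(u) \, d\mu(w)
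    = \tau \geq \frac{1}{2n}.
  \end{equation}
\end{lemma}

\begin{proof}
  For a symplectic matrix $S$ put
  $\Phi(S) = \int |S^{\sf T} u|^p \, d\mu(u)$. Then
  $\Phi(S) \geq \|Sx\|^p$ for every unit vector $x$, so $\Phi(S)$ tends
  to infinity with $S$, and $\Phi$ attains its minimum at some $S_0$.
  The body $S_0^{-1}K$ is an $L_p$-ball. Its measure is the image of
  $|S_0^{\sf T} u|^p \, d\mu(u)$ under
  $u \mapsto S_0^{\sf T}u / |S_0^{\sf T}u|$, and its function $\Phi$ is
  $S \mapsto \Phi(S_0 S)$. So we may assume that $S_0$ is the identity
  and, after a dilation, that $\mu$ has total mass $1$.

  For every symmetric matrix $Y$ the matrices $\exp(tJY)$ are
  symplectic. Hence
  \[
    0 = \frac{d}{dt}\Big|_{t=0} \Phi(\exp(tJY)) = p \tr(JYQ) = p \tr(Y \cdot QJ).
  \]
  So $QJ$ is skew-symmetric, which means $QJ = JQ$.

  Now let $K$ be balanced. Then $\E\|g\|^p = m_p$ is immediate from
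  \eqref{eq:norm}. The two integrals in \eqref{eq:tau} are
  $\tr(J^{\sf T} Q J Q)$ and $\tr(Q^2)$, and these agree. Finally,
  $\tr(Q^2) \geq (\tr Q)^2/(2n)$ and $\tr Q = 1$.
\end{proof}

Let $K$ be balanced. Define $\varphi(t) = |t|^{p-1} \sign(t)$ and
\[
  V(x) = \int \varphi(\langle x, u \rangle) \, u \, d\mu(u).
\]
H\"older's inequality gives
$\langle V(x), y \rangle \leq \|x\|^{p-1} \|y\|$, that is,
\begin{equation}
  \label{eq:speed}
  h_K(V(x)) \leq \|x\|^{p-1}.
\end{equation}
For $t \in \R$ put $g_t = e^{tJ} g$, which is again a standard Gaussian
vector, and put $v(t) = V(g_t)$. Since $V$ is odd, we have
$v(t + \pi) = -v(t)$. Therefore the Lipschitz curve
\[
  z(t) = \int_0^t v(s) \, ds - \frac{1}{2} \int_0^\pi v(s) \, ds
\]
satisfies $z(t+\pi) = -z(t)$ and is closed. For $0 \leq t \leq \pi$ we
can write $2z(t) = \int_0^t v - \int_t^\pi v$, and so
\begin{equation}
  \label{eq:action}
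  A(z) = \int_0^\pi \omega(z(t), v(t)) \, dt
  = \iint_{0 \leq s < t \leq \pi} \omega(v(s), v(t)) \, ds \, dt.
\end{equation}

\begin{example}
  \label{ex:example}
  Let $p = 1$, and let $K$ be a dilate of the cross-polytope
  \[
    P = \Big\{x \in \R^{2n} : \sum_{i=1}^{2n} |\langle x, b_i \rangle| \leq 1 \Big\},
    \quad \text{where} \quad |\det(b_1, \ldots, b_{2n})| = 1.
  \]
  Here $v(t)$ is a multiple of
  $\sum_i \sign(\langle g_t, b_i \rangle) \, b_i$, so $z$ is a
  polygon. It changes direction whenever $g_t$ crosses one of the
  hyperplanes $b_i^\perp$. The order of the crossings is the order of the
  angles, modulo $\pi$, of the projections of $b_1, \ldots, b_{2n}$ to
  the plane spanned by $g$ and $Jg$.
\end{example}

The next lemma is the heart of the proof.

\begin{lemma}
  \label{lem:positivity}
  If $0 \leq t - s \leq \pi$, then
  $\E \, \omega(v(s), v(t)) \geq m_p^2 \, \tau \sin(t-s)$.
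\end{lemma}

\begin{proof}
  Let $\alpha_j$ be the Hermite coefficients of $\varphi$. They vanish
  for even $j$, and $\alpha_1 = \E \, \xi\varphi(\xi) = m_p$. By Mehler's
  formula, standard Gaussians with correlation $\rho$ satisfy
  \[
    \E \, \varphi(\xi) \varphi(\eta) = k(\rho) := \sum_{j \text{ odd}} \alpha_j^2 \rho^j.
  \]
  Odd powers are increasing functions, so
  \begin{equation}
    \label{eq:monotone}
    k(\rho) - k(\rho') \geq m_p^2 \, (\rho - \rho')
    \quad \text{for} \quad -1 \leq \rho' \leq \rho \leq 1.
  \end{equation}

  Write $r = t - s$. For unit vectors $u, w$ abbreviate
  $a = \langle u, w \rangle$ and $a' = \omega(u,w)$. The correlation of
  $\langle g_s, u \rangle$ and $\langle g_t, w \rangle$ is
  $\langle e^{rJ} u, w \rangle = a \cos r + a' \sin r$. Hence
  \[
    \E \, \omega(v(s), v(t)) = \iint a' \, k(a \cos r + a' \sin r) \, d\mu(u) \, d\mu(w).
  \]
  Exchanging $u$ and $w$ fixes $a$ and reverses the sign of $a'$. So the
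  integral equals
  \[
    \frac{1}{2} \iint a' \big( k(a \cos r + a' \sin r) - k(a \cos r - a' \sin r) \big)
    \, d\mu(u) \, d\mu(w).
  \]
  We have $\sin r \geq 0$. By \eqref{eq:monotone} the integrand is at
  least $2 m_p^2 (a')^2 \sin r$, whatever the sign of $a'$. Now apply
  \eqref{eq:tau}.
\end{proof}

\begin{proposition}
  \label{prop:capacity}
  Every balanced $L_p$-ball satisfies \eqref{eq:capacity-moments}.
\end{proposition}

\begin{proof}
  The integrand in \eqref{eq:action} is bounded in absolute value by
  $R^{2p-2}$, so we may take expectations inside the integral. By
  Lemma~\ref{lem:positivity},
  \[
    \E A(z) \geq m_p^2 \, \tau \int_0^\pi (\pi - r) \sin r \, dr = \pi m_p^2 \, \tau.
  \]
  By \eqref{eq:Clarke}, homogeneity, and \eqref{eq:speed}, we have for
  every value of $g$
  \[
    \cEHZ(K) \, A(z) \leq \frac{\pi}{2} \int_0^{2\pi} \|g_t\|^{2p-2} \, dt;
  \]
  this is trivial when $A(z) \leq 0$. Taking expectations yields
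  $\cEHZ(K) \, \pi m_p^2 \, \tau \leq \pi^2 \, \E\|g\|^{2p-2}$.
\end{proof}

\begin{example} (continuation of Example~\ref{ex:example})
  After a symplectic map, which preserves the determinant, the body
  $\lambda P$ with $\lambda = \sum_i |b_i|$ is balanced. The inequality of
  Hadamard and the inequality of arithmetic and geometric means show
  $\lambda \geq 2n$. Since $m_1^2 = 2/\pi$,
  Proposition~\ref{prop:capacity} gives
  $\cEHZ(P) \leq \pi^2 n/\lambda^2 \leq \pi^2/(4n)$. The volume of $P$ is
  $4^n/(2n)!$, so
  \[
    \sys(P) \leq \Big(\frac{\pi^2}{16n}\Big)^n \, \frac{(2n)!}{n!}.
  \]
  For $n = 4$ the right hand side is about $0.95$. Its $n$-th root tends
  to $\pi^2/(4e) < 0.91$.
\end{example}

\section{Estimating the moments}
\label{sec:moments}

In this section we deduce \eqref{eq:mean-norm} from
\eqref{eq:capacity-moments}. Let $K$ be balanced and write
$M = M_p(K)$. Because $R$ and $\theta$ are independent,
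\begin{equation}
  \label{eq:radial}
  m_p = \E\|g\|^p = M^p \, \E R^p.
\end{equation}

\smallskip

First let $1 \leq p \leq 2$. Then $0 \leq 2p-2 \leq p$, and so
$\E\|g\|^{2p-2} \leq M^{2p-2} \, \E R^{2p-2}$. We insert this,
\eqref{eq:radial}, and $\tau \geq 1/(2n)$ into
\eqref{eq:capacity-moments}. By \eqref{eq:moments},
\[
  \cEHZ(K) \leq \frac{\pi}{M^2} \cdot \frac{2n \, \E R^{2p-2}}{(\E R^p)^2}
  = \frac{\pi}{M^2} \cdot \frac{\Gamma(n+1) \, \Gamma(n+p-1)}{\Gamma(n + \frac{p}{2})^2}.
\]
Inequality \eqref{eq:gamma} with $x = n + \frac{p}{2}$ and
$\delta = 1 - \frac{p}{2}$ bounds the last factor by
$\exp(\delta^2/n)$. This proves \eqref{eq:mean-norm}.

\smallskip

Now let $p \geq 2$. We then need a moment of $\|g\|$ of order higher
than $p$. It is controlled by the same quantity $\tau$ which appears in
the denominator of \eqref{eq:capacity-moments}: By Mehler's formula and
\eqref{eq:tau},
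\[
  \E\|g\|^{2p} = \sum_{j \text{ even}} \beta_j^2 \iint \langle u,w \rangle^j \, d\mu(u) \, d\mu(w)
  \leq m_p^2 + m_{2p} \, \tau.
\]
With $x = (p+1)/2$, the duplication formula and \eqref{eq:gamma} give
\[
  \frac{m_{2p}}{m_p^2}
  = 2^{p - 1/2} \, \frac{\Gamma(x + \frac{1}{4}) \, \Gamma(x - \frac{1}{4})}{\Gamma(x)^2}
  \leq 2^{p - 1/2} \, e^{1/(8p)} \leq 2^p.
\]
Since $2p - 2 = \frac{2}{p} \cdot p + (1 - \frac{2}{p}) \cdot 2p$,
H\"older's inequality shows
\[
  \E\|g\|^{2p-2} \leq \big(\E\|g\|^p\big)^{2/p} \big(\E\|g\|^{2p}\big)^{1 - 2/p}
  \leq m_p^{2 - 2/p} \, (1 + 2^p \tau)^{1 - 2/p}.
\]
The function $\tau \mapsto (1 + 2^p\tau)^{1 - 2/p}/\tau$ is
decreasing. Hence \eqref{eq:capacity-moments} implies
\[
  \cEHZ(K) \leq 2\pi n \, m_p^{-2/p} \Big(1 + \frac{2^p}{2n}\Big)^{1 - 2/p}.
\]
Finally, $\E R^p \geq (2n)^{p/2}$, so that
$2n \, m_p^{-2/p} \leq M^{-2}$ by \eqref{eq:radial}. Raising to the
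$n$-th power proves \eqref{eq:mean-norm}.

\section{Removing the constant}
\label{sec:removing}

If $\mu$ has few atoms, then $\|\theta\|$ cannot be too strongly
concentrated. We detect this in the fourth term of the Hermite
expansion. Below, $\|\cdot\|_{L_q}$ denotes the $L_q$-norm of a random
variable.

\begin{proof}[Proof of Theorem~\ref{thm:generators}]
  For $N > \frac{2}{3}n^2$ the claim follows from
  Theorem~\ref{thm:main}, provided $D_p \geq \sqrt{3/2} \, C_p$. So let
  $N \leq \frac{2}{3}n^2$, let $K$ be balanced, and let $X$ be as in
  \eqref{eq:gap}. From $\log(1+X) \leq X$, $e^t \geq \max\{t,0\}$, and
  $\E X = 0$ we get
  \begin{equation}
    \label{eq:gap-L1}
    \E\,(1+X)^{-2n/p} \geq \E \, e^{-2nX/p} \geq \frac{n}{p} \, \E|X|.
  \end{equation}

  Let $\sigma$ be the uniform probability measure on $S^{2n-1}$. By
  \eqref{eq:radial},
  \[
    F := \frac{1}{m_p} \int |\langle g, u \rangle|^p \, d(\mu - \sigma)(u)
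    = \frac{R^p}{\E R^p} \, X,
  \]
  and therefore $\E|F| = \E|X|$. We expand $F = \sum_j F_j$, over even
  $j \geq 2$, where
  \[
    F_j = \frac{\beta_j}{m_p} \int H_j(\langle g,u \rangle) \, d(\mu - \sigma)(u).
  \]
  By Mehler's formula the $F_j$ are orthogonal. Since $\sigma$ is
  rotation invariant,
  \[
    \|F_j\|_{L_2}^2 = \frac{\beta_j^2}{m_p^2} \, \big(I_j(\mu) - I_j(\sigma)\big),
    \quad \text{where} \quad
    I_j(\nu) = \iint \langle u,w \rangle^j \, d\nu(u) \, d\nu(w).
  \]
  The diagonal $u = w$ alone contributes at least $1/N$ to $I_4(\mu)$,
  whereas
  \[
    I_4(\sigma) = \frac{3}{2n(2n+2)} \leq \frac{1}{2N}.
  \]
  Put $G = F_2 + F_4$. It follows that
  \[
    \|G\|_{L_2}^2 \geq \|F_4\|_{L_2}^2
    \geq \frac{\beta_4^2}{2m_p^2} \, I_4(\mu) \geq \frac{\beta_4^2}{2 m_p^2 N}.
  \]
  Moreover, $I_j(\mu) \leq I_4(\mu)$ for even $j \geq 4$, and
  $\beta_4 \neq 0$ because $p \neq 2$. So
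  \[
    \|F\|_{L_2}^2 \leq \|F_2\|_{L_2}^2 + \frac{m_{2p}}{m_p^2} \, I_4(\mu)
    \leq \frac{2m_{2p}}{\beta_4^2} \, \|G\|_{L_2}^2.
  \]
  By H\"older's inequality and hypercontractivity,
  \[
    \|G\|_{L_2}^2 = \E \, FG \leq \|F\|_{L_{4/3}} \|G\|_{L_4}
    \leq 9 \, \|F\|_{L_1}^{1/2} \, \|F\|_{L_2}^{1/2} \, \|G\|_{L_2}.
  \]
  Combining the last three displays we find
  \[
    \E|X| = \|F\|_{L_1} \geq \frac{\|G\|_{L_2}^2}{81 \, \|F\|_{L_2}}
    \geq \frac{\beta_4^2}{162 \, m_p \sqrt{m_{2p} N}}.
  \]
  Together with \eqref{eq:gap} and \eqref{eq:gap-L1} this proves the
  theorem.
\end{proof}

For $N = 2n$ the volume is known explicitly, which allows an estimate
that is uniform in $p$. In the range $p \geq 2$ we do not need the
random curve; there we adapt the two-dimensional shadow and the
convexity argument of Oganesyan~\cite{Oganesyan}.

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
  Let $B$ be the matrix with rows $b_1, \ldots, b_{2n}$, scaled to
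  $|\det B| = 1$, so that $K = \{x : \|Bx\|_p \leq 1\}$. Put $s = 2/p$.
  Then
  \begin{equation}
    \label{eq:volume}
    \vol(K) = \frac{4^n \, \Gamma(1 + \frac{s}{2})^{2n}}{\Gamma(1 + ns)}.
  \end{equation}

  \smallskip

  \emph{The case $1 \leq p < 2$, that is, $1 < s \leq 2$.} Inequality
  \eqref{eq:mean-norm} is invariant under dilations. So we may assume,
  after a symplectic map, that it holds for $K$. By Hadamard's
  inequality and the inequality of arithmetic and geometric means,
  \[
    M_p(K)^p = \frac{m_p}{\E R^p} \sum_{i=1}^{2n} |b_i|^p
    \geq \frac{2n \, m_p}{\E R^p}
    = \frac{n! \, \Gamma(\frac{1}{2} + \frac{1}{s})}{\Gamma(\frac{3}{2}) \, \Gamma(n + \frac{1}{s})}.
  \]
  With \eqref{eq:mean-norm} and \eqref{eq:volume} we obtain
  $\log \sys(K) \leq -f(s)$, where
  \[
    \begin{split}
      f(s) = {} & 2n \log \frac{\Gamma(1 + \frac{s}{2})}{\Gamma(\frac{3}{2})}
      - \log \frac{\Gamma(1+ns)}{n!}\\
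      & + ns \log \frac{n! \, \Gamma(\frac{1}{2} + \frac{1}{s})}{\Gamma(\frac{3}{2}) \, \Gamma(n + \frac{1}{s})}
      - \Big(1 - \frac{1}{s}\Big)^2.
    \end{split}
  \]
  One has $f(1) = f'(1) = 0$ and
  \[
    \begin{split}
      s^3 f''(s) = {} & n \Big( \frac{s^3}{2} \, \psi'\big(1 + \tfrac{s}{2}\big)
      + \psi'\big(\tfrac{1}{2} + \tfrac{1}{s}\big) \Big)\\
      & - n^2 s^3 \, \psi'(1+ns) - n \, \psi'\big(n + \tfrac{1}{s}\big) + 4 - \frac{6}{s}.
    \end{split}
  \]
  By the lower bound in \eqref{eq:trigamma}, the large bracket is at
  least $(s^3 + s^2 + 2s)/(s+2)$. By the upper bound,
  $n^2 s^3 \psi'(1+ns) \leq ns^2$ and $n \psi'(n + \frac{1}{s}) \leq 1$.
  Hence
  \[
    s^3 f''(s) \geq n \, \frac{s(2-s)}{s+2} + 3 - \frac{6}{s}
    = (2-s) \Big( \frac{ns}{s+2} - \frac{3}{s} \Big).
  \]
  For $n \geq 9$ and $1 < s < 2$ this is positive, because
  $9s^2 > 3s + 6$. So $f(s) > 0$ for $1 < s \leq 2$.

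  \smallskip

  \emph{The case $2 \leq p \leq \infty$, that is, $0 \leq s \leq 1$.} The
  matrix $W = (\omega(b_i,b_j))$ has zero diagonal and determinant $1$.
  By Hadamard's inequality one of its rows, say row $j$, has Euclidean
  norm at least $1$. This row has at most $2n-1$ nonzero entries, so its
  $\ell_p$-norm $\lambda$ is at least $(2n-1)^{-(1-s)/2}$. Choose a unit
  vector $(t_i)$ of the dual of $\ell_p^{2n}$ with $t_j = 0$ and
  $\sum_i t_i W_{ji} = \lambda$, and put $b = \sum_i t_i b_i$. Then
  $\omega(b_j, b) = \lambda$, and the map
  $x \mapsto (\langle x, b_j \rangle, \langle x, b \rangle)$ sends $K$
  into the unit ball $\Omega$ of $\ell_p^2$.

  For a closed plane curve $\zeta$ the curve
  $z = \zeta_1 b_j + \zeta_2 b$ therefore satisfies
  $A(z) = \lambda A(\zeta)$ and
  $h_K(\dot{z}) \leq h_\Omega(\dot{\zeta})$. The capacity of $\Omega$ is
  its area, so \eqref{eq:Clarke} gives
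  \[
    \cEHZ(K) \leq \frac{\vol(\Omega)}{\lambda}
    \leq \frac{4 \, \Gamma(1 + \frac{s}{2})^2}{\Gamma(1+s)} \, (2n-1)^{(1-s)/2}.
  \]
  The function $s \mapsto \log \Gamma(1+ns) - n \log \Gamma(1+s)$ is
  convex, since by the multiplication formula
  $n^2 \psi'(1+ns) = \sum_{k=1}^n \psi'(s + \frac{k}{n}) \geq n \psi'(1+s)$.
  Its values at $0$ and $1$ are $0$ and $\log n!$. With
  \eqref{eq:volume} we conclude
  \[
    \sys(K) \leq (2n-1)^{n(1-s)/2} \, \frac{\Gamma(1+ns)}{n! \, \Gamma(1+s)^n}
    \leq \bigg( \frac{(2n-1)^{n/2}}{n!} \bigg)^{1-s}.
  \]
  It remains to see that $(2n-1)^n < (n!)^2$ for $n \geq 9$. For $n = 9$
  we have $17^9 < 1.2 \cdot 10^{11} < (9!)^2$. When $n \geq 9$ is
  increased by one, the left hand side is multiplied by
  $(2n+1)(1 + \frac{2}{2n-1})^n \leq 3(2n+1)$, and the right hand side by
  the larger number $(n+1)^2$.
\end{proof}

\end{document}
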